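\documentclass[10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Div}{\operatorname{div}}
\newcommand{\Id}{\mathrm{Id}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cI}{\mathcal{I}}

\title[Weak solutions of the Navier--Stokes and Q-tensor system]
{A short proof of existence and 2D uniqueness of weak solutions
of the full Navier--Stokes and Q-tensor system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
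De Anna and Zarnescu proved that the Beris--Edwards system for nematic liquid
crystals has global weak solutions in $\R^2$ and $\R^3$, and that they are unique in
$\R^2$. We give an elementary proof of this theorem, for every value of the alignment
parameter. For uniqueness, the paradifferential calculus is replaced by an integration
by parts and one splitting of the coefficients into low and high frequencies. For
existence, a compactly supported correction of the bulk potential reduces the
construction to a single Fourier truncation.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this note is to give a short and self-contained proof of the theorem of
De Anna and Zarnescu \cite{DZ} on weak solutions of the Beris--Edwards system
\cite{BE}. We first recall the model and the statement, and then compare the argument
with the earlier ones.

Let $d\in\{2,3\}$ and let $S_0$ be the space of symmetric traceless $d\times d$
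matrices. A nematic liquid crystal filling $\R^d$ is described by an order parameter
$Q(t,x)\in S_0$ and a velocity $u(t,x)\in\R^d$. Throughout, the material constants
satisfy only
\[
L,\Gamma,\nu,\lambda,c>0,\qquad a,b,\xi\in\R .
\]
The bulk potential, its gradient on $S_0$, and the molecular field are
\begin{gather*}
F(Q)=\frac a2|Q|^2-\frac b3\tr(Q^3)+\frac c4|Q|^4,\qquad
F'(Q)=aQ-b\Big(Q^2-\frac{|Q|^2}{d}\Id\Big)+c|Q|^2Q,\\
H=L\Delta Q-F'(Q).
\end{gather*}
Write $\widetilde Q=Q+\frac1d\Id$. If $G$ is a matrix with symmetric part $D$ and
antisymmetric part $\Omega$, set
\begin{align*}
S(G,Q)&=(\xi D+\Omega)\widetilde Q+\widetilde Q(\xi D-\Omega)
        -2\xi\,\widetilde Q\,\tr(QG),\\
\Sigma(Q,H)&=QH-HQ-\xi(\widetilde QH+H\widetilde Q)+2\xi\,\widetilde Q\,\tr(QH).
\end{align*}
The first expression describes how the flow rotates and aligns the molecules, and the
second is the stress that they exert in return. The system is
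\begin{equation}\label{system}
\left\{
\begin{aligned}
\partial_tQ+u\cdot\nabla Q-S(\nabla u,Q)&=\Gamma H,\\
\partial_tu+u\cdot\nabla u-\nu\Delta u+\nabla p
 &=\lambda\Div\big(\Sigma(Q,H)-L\nabla Q\odot\nabla Q\big),\\
\Div u&=0,
\end{aligned}\right.
\end{equation}
with initial data
\begin{equation}\label{data}
Q(0)=\bar Q\in H^1(\R^d;S_0),\qquad u(0)=\bar u\in L^2(\R^d;\R^d),\qquad\Div\bar u=0 .
\end{equation}
The first two equations read $\partial_tQ=\cR$ and $\partial_tu+\nabla p=-\Div\cT$,
where
\begin{equation}\label{RT}
\begin{aligned}
\cR&=S(\nabla u,Q)-u\cdot\nabla Q+\Gamma H,\\
\cT&=u\otimes u-\nu\nabla u+\lambda L\nabla Q\odot\nabla Q-\lambda\Sigma(Q,H).
\end{aligned}
\end{equation}

\medskip\noindent\textbf{Definition of weak solutions.}
{\it A weak solution of \eqref{system}--\eqref{data} is a pair
\[
Q\in L^\infty_{loc}(\R_+;H^1)\cap L^2_{loc}(\R_+;H^2),\qquad
u\in L^\infty_{loc}(\R_+;L^2)\cap L^2_{loc}(\R_+;H^1),
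\]
where $\R_+=[0,\infty)$, $Q$ takes values in $S_0$ and $\Div u=0$, such that
\begin{equation}\label{weak}
\begin{aligned}
-\int_0^\infty\la Q,\partial_t\varphi\ra\dd t
 &=\la\bar Q,\varphi(0)\ra+\int_0^\infty\la\cR,\varphi\ra\dd t,\\
-\int_0^\infty\la u,\partial_t\psi\ra\dd t
 &=\la\bar u,\psi(0)\ra+\int_0^\infty\la\cT,\nabla\psi\ra\dd t
\end{aligned}
\end{equation}
for all $\varphi\in C_c^\infty(\R_+\times\R^d;S_0)$ and all divergence-free
$\psi\in C_c^\infty(\R_+\times\R^d;\R^d)$.}

\medskip
This is the notion used in \cite{DZ}. In particular, neither an energy inequality nor
boundedness of $Q$ is required.

\begin{theorem}[De Anna--Zarnescu]\label{main}
For $d=2,3$ and all data \eqref{data}, system \eqref{system} has a global weak
solution. For $d=2$ it is the only weak solution with these data.
\end{theorem}

\begin{remark}
The size of the matrices plays no role in the estimates. The same proof therefore
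gives existence and uniqueness when $Q$ is a $3\times3$ tensor and $u$ a vector of
$\R^3$, both depending on only two space variables.
\end{remark}

The main assertion is uniqueness. It has two difficulties: the coupling terms have
the same order as the dissipation, and their coefficients are quadratic in $Q$, which
need not be bounded. In \cite{DZ} the difference $(\delta u,\nabla\delta Q)$ of two
solutions is estimated in $\dot H^{-1/2}$. The cancellation between the coupling terms
is recovered there through two nested Bony decompositions, and a long case analysis
leads to a double-logarithmic inequality to which Osgood's lemma applies. The case
$\xi=0$ is treated in \cite{D}. De Anna and Wu \cite{DW} later used the same
paradifferential method for a penalized Ericksen--Leslie system.

A more elementary method is available when the order parameter is bounded. Li, Titi
and Xin \cite{LTX} estimate the difference of two solutions of the Ericksen--Leslie
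system in $H^{-1}\times L^2$, by testing the momentum equation with
$(1-\Delta)^{-1}\delta u$. The cancellation then takes place under the integral sign,
and Gronwall's lemma concludes. Liu, Wu and Xu \cite{LWX} applied this method to a
corotational ($\xi=0$) Beris--Edwards system with small $\|Q\|_{L^\infty}$. Both
proofs rely on the $L^\infty$ bound.

We take the test function and the cancellation from \cite{LTX}, and the double
logarithm and the use of Osgood's argument from \cite{DZ}. What we add is a short way
to join them without an $L^\infty$ bound. Let $\Phi$ be the squared
$H^{-1}\times L^2$ distance between two solutions, and let $A(t)$ be the size of the
solutions in $H^1\times H^2$, so that $A\in L^2_{loc}(\R_+)$. We prove that
\begin{equation}\label{plan}
\Phi'\le CA\qquad\text{and}\qquad \Phi'\le CA^2\log A\,\log\log A\;\Phi .
\end{equation}
The first inequality comes from the time regularity of weak solutions. For the
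second, all error terms are bounded by one quadratic form, whose potential is the sum
of an $L^\infty$ function and an $L^2$ function (Lemma~\ref{split}). The difference of
the solutions is never decomposed in frequency. We use the first inequality when
$A>1/\Phi$ and the second otherwise, and this gives an Osgood inequality. The
logarithmic bound on $\|Q\|_{L^\infty}$ that enters here is that of Brezis and
Gallouet \cite{BG}. Bounds of this type were applied to regular solutions of
\eqref{system} in \cite{PZ,CRWX}.

Existence in $\R^d$ goes back to Paicu and Zarnescu \cite{PZ}, for small $|\xi|$. It is
revisited in \cite{DZ} with a two-level approximation containing two additional
nonlinear terms. Arbitrary $\xi$ is treated by Abels, Dolzmann and Liu \cite{ADL} in
bounded domains, and by Zhang, Soe and Xu \cite{ZSX} in $\R^3$ through a hyperviscous
approximation. We use the Friedrichs truncation, as in \cite{PZ}, together with the
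familiar Galerkin device of projecting the molecular field (compare \cite{ADL}). The
obstacle specific to the whole space is that $F$ may be negative near $Q=0$. In
\cite{PZ,DZ} one adds a multiple of $|Q|^2$ to the energy, which produces the term
$\xi|Q|^3|\nabla u|$. We add a compactly supported function of $Q$ instead. That term
then does not arise, and no condition on $\xi$ is needed.

Section~\ref{s:energy} contains the algebraic cancellation and the corrected energy.
Existence is proved in Section~\ref{s:existence} and uniqueness in
Section~\ref{s:uniqueness}.

\subsection*{Notations and conventions}
Repeated indices are summed. We write $B:G=B_{\alpha\beta}G_{\alpha\beta}$,
$|B|^2=B:B$, $(\nabla u)_{\alpha\beta}=\partial_\beta u_\alpha$,
$(\Div B)_\alpha=\partial_\beta B_{\alpha\beta}$,
$(\nabla Q:B)_\alpha=\partial_\alpha Q:B$ and
$(\nabla Q\odot\nabla Q)_{\alpha\beta}=\partial_\alpha Q:\partial_\beta Q$.
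The norm of $L^p(\R^d)$ is $\|\cdot\|_p$, the $L^2$ product and its extensions by
duality are $\la\cdot,\cdot\ra$, and $\|h\|_{H^1}^2=\|h\|_2^2+\|\nabla h\|_2^2$. The
Leray projector is $\cP$, and $J_N$ is the Fourier multiplier with symbol
$\mathbf 1_{\{|k|\le N\}}$. Both are orthogonal projections in every $H^s$ and commute
with derivatives.

Besides the Sobolev embeddings, we use three classical facts; see
\cite[Chapter~III]{T}.
\begin{itemize}
\item \emph{Ladyzhenskaya's inequality:} $\|h\|_4^2\le C\|h\|_2\|\nabla h\|_2$ for
$h\in H^1(\R^2)$.
\item \emph{The Aubin--Lions lemma:} let $X_0\subset X\subset X_1$ be Hilbert spaces
with continuous embeddings, the first one compact. A sequence bounded in
$L^2(0,T;X_0)$, with time derivatives bounded in $L^2(0,T;X_1)$, is precompact in
$L^2(0,T;X)$.
\item \emph{The Lions--Magenes lemma:} if $h\in L^2(0,T;H^1)$ and
$\partial_th\in L^2(0,T;H^{-1})$, then $h\in C([0,T];L^2)$ after modification on a null
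set of times, and $\|h\|_2^2$ is absolutely continuous with derivative
$2\la\partial_th,h\ra$.
\end{itemize}

\section{The cancellation and the corrected energy}\label{s:energy}

The following well-known identity underlies the energy law of \eqref{system}. Apart
from it, we only need to know that $S(G,Q)$ and $\Sigma(Q,H)$ are linear in $G$ and
$H$ respectively, and are polynomials of degree at most two in $Q$.

\begin{lemma}\label{algebra}
If $Q,H\in S_0$ and $\tr G=0$, then $S(G,Q)\in S_0$ and
\begin{equation}\label{adjoint}
\Sigma(Q,H):G=-S(G,Q):H .
\end{equation}
\end{lemma}

\begin{proof}
We have $\tr\widetilde Q=1$, $\widetilde Q:D=\widetilde Q:G=\tr(QG)$ and
$\widetilde Q:H=\tr(QH)$. The first two summands of $S$ are transposes of each other,
so $S$ is symmetric, and $\tr S=2\xi\,\widetilde Q:D-2\xi\tr(QG)=0$. By cyclicity of
the trace,
\[
S(G,Q):H=\xi(\widetilde QH+H\widetilde Q):D-(QH-HQ):\Omega
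          -2\xi\tr(QH)\,\widetilde Q:G .
\]
Since $\widetilde QH+H\widetilde Q$ is symmetric and $QH-HQ$ is antisymmetric, both
$D$ and $\Omega$ may be replaced here by $G$.
\end{proof}

\begin{lemma}\label{potential}
There is $g\in C_c^\infty(S_0)$ such that, with $W=F+g$, all $Q\in S_0$ satisfy
\begin{gather}
|Q|^2\le W(Q)\le C(|Q|^2+|Q|^4),\qquad |W'(Q)|\le C(|Q|+|Q|^3),\label{W}\\
|g'(Q)|+|\Sigma(Q,g'(Q))|\le C|Q|.\label{g}
\end{gather}
\end{lemma}

\begin{proof}
As $c>0$, we have $F(Q)\ge|Q|^2$ outside some ball. Take $g(Q)=\mu\chi(Q)|Q|^2$, where
$\chi\in C_c^\infty(S_0)$ is nonnegative and equals $1$ on that ball. For $\mu$ large,
$W(Q)\ge|Q|^2$ inside the ball as well. The remaining bounds hold because $g$ has
compact support and vanishes to second order at $0$.
\end{proof}

We shall work with the nonnegative energy
\[
E(Q,u)=\frac12\|u\|_2^2+\lambda\int_{\R^d}\Big(\frac L2|\nabla Q|^2+W(Q)\Big)\dd x
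\]
and with the corresponding field $K=L\Delta Q-W'(Q)$, so that $H=K+g'(Q)$. Since
\[
L\Div(\nabla Q\odot\nabla Q)=\nabla Q:K+\nabla\Big(\frac L2|\nabla Q|^2+W(Q)\Big),
\]
every $Q\in H^2$ and every divergence-free $\psi\in C_c^\infty$ satisfy
\begin{equation}\label{ericksen}
L\la\nabla Q\odot\nabla Q,\nabla\psi\ra=-\la\nabla Q:K,\psi\ra .
\end{equation}

\section{The existence of weak solutions}\label{s:existence}

\begin{proposition}\label{existence}
For $d=2,3$, problem \eqref{system}--\eqref{data} has a global weak solution.
\end{proposition}

\begin{proof}
\emph{The truncated system.} We look for $Q_n=J_nQ_n$ with values in $S_0$ and for
$u_n=\cP J_nu_n$, starting from $(J_n\bar Q,J_n\bar u)$ and solving
\begin{equation}\label{truncated}
\left\{
\begin{aligned}
\partial_tQ_n&=J_n\big[S(\nabla u_n,Q_n)-u_n\cdot\nabla Q_n+\Gamma H_n\big],\\
\partial_tu_n&=\cP J_n\big[\nu\Delta u_n-u_n\cdot\nabla u_n-\lambda\nabla Q_n:K_n
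               +\lambda\Div\Sigma(Q_n,H_n)\big],
\end{aligned}\right.
\end{equation}
where
\[
K_n=J_n\big(L\Delta Q_n-W'(Q_n)\big),\qquad H_n=K_n+g'(Q_n).
\]
On $J_nL^2$, the $L^2$ norm controls the $L^2$ and $L^\infty$ norms of all
derivatives. In view of Lemma~\ref{algebra}, \eqref{truncated} is therefore an
ordinary differential equation in a closed subspace of $L^2$, whose right-hand side is
Lipschitz on bounded sets. It has a $C^1$ solution, which can be continued as long as
its $L^2$ norm stays bounded.

\smallskip
\emph{The energy estimate.} Let $E_n=E(Q_n,u_n)$. Since
$\partial_tQ_n=J_n\partial_tQ_n$, we have
\[
E_n'=\la\partial_tu_n,u_n\ra-\lambda\la\partial_tQ_n,K_n\ra .
\]
Insert \eqref{truncated}. The projections can be dropped, because they fix $u_n$ and
$K_n$. The term $\la u_n\cdot\nabla u_n,u_n\ra$ vanishes, and the two terms
$\pm\lambda\la u_n\cdot\nabla Q_n,K_n\ra$ cancel. By \eqref{adjoint},
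$\la\Sigma(Q_n,K_n),\nabla u_n\ra$ cancels $\la S(\nabla u_n,Q_n),K_n\ra$. What remains
is
\[
E_n'+\nu\|\nabla u_n\|_2^2+\lambda\Gamma\|K_n\|_2^2
=-\lambda\la\Sigma(Q_n,g'(Q_n)),\nabla u_n\ra-\lambda\Gamma\la g'(Q_n),K_n\ra .
\]
By \eqref{g}, the right-hand side is at most
$C\|Q_n\|_2(\|\nabla u_n\|_2+\|K_n\|_2)$, and by \eqref{W},
$\lambda\|Q_n\|_2^2\le E_n$. Hence
\[
E_n'+\frac\nu2\|\nabla u_n\|_2^2+\frac{\lambda\Gamma}2\|K_n\|_2^2\le CE_n .
\]
The numbers $E_n(0)$ are bounded, by \eqref{W} and $H^1\subset L^4$. Gronwall's lemma
shows that the solutions are global. It also shows that, on each interval $(0,T)$,
$u_n$ is bounded in $L^\infty_tL^2\cap L^2_tH^1$, $Q_n$ in $L^\infty_tH^1$, and
$K_n,H_n$ in $L^2_tL^2$. As $H^1\subset L^6$, the sequence $W'(Q_n)$ is bounded in
$L^\infty_tL^2$. The relation $L\Delta Q_n=K_n+J_nW'(Q_n)$ then bounds $Q_n$ in
$L^2_tH^2$.

\smallskip
\emph{The limit.} The sequences $u_n$, $\nabla Q_n$, $Q_n$ and $|Q_n|^2$ are bounded in
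$L^\infty_tL^2$. So each term in the square brackets of \eqref{truncated} is bounded in
$L^2_t(L^1+L^2)$, or is the divergence of such a term. Since
$L^1+L^2\subset H^{-2}$, the brackets, and with them $\partial_tQ_n$ and
$\partial_tu_n$, are bounded in $L^2_tH^{-3}$. By the Aubin--Lions lemma and a diagonal
argument, a subsequence converges weakly-$*$ in the above spaces to a pair $(Q,u)$
with the regularity required of a weak solution, and
\[
(u_n,Q_n,\nabla Q_n)\to(u,Q,\nabla Q)\quad\text{in }L^2((0,T)\times B)
\]
for every $T$ and every ball $B$. Thus $Q_n\to Q$ in $L^2_tL^6(B)$, and hence in
$L^6((0,T)\times B)$ by the bound in $L^\infty_tL^6$. It follows that $W'(Q_n)$,
$g'(Q_n)$ and all quadratic polynomials in $Q_n$ converge in $L^2((0,T)\times B)$. As
$J_n\to\Id$ strongly on $L^2$, we obtain $K_n\rightharpoonup K$ and
$H_n\rightharpoonup H$ in $L^2_tL^2$.

Now test \eqref{truncated} with $\varphi$ and $\psi$ as in \eqref{weak}. Removing the
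projections causes an error that tends to zero, because $J_n\varphi\to\varphi$ and
$\cP J_n\psi\to\psi$ in $L^2_tH^3$. Each nonlinear term is then a sum of products in
which one factor converges strongly and the other weakly in $L^2_{loc}$. We may
therefore pass to the limit, and \eqref{ericksen} turns the result into \eqref{weak}.
\end{proof}

\section{The uniqueness of weak solutions}\label{s:uniqueness}

From now on $d=2$. We write
\[
\ell(s)=\log s\,\log\log s\qquad(s\ge e^e).
\]
This function is increasing and satisfies $\ell(s)\ge\log s\ge1$.

\subsection{A splitting lemma}
The next lemma bounds all the error terms at once. It is a statement about arbitrary
vector-valued functions on $\R^2$.

\begin{lemma}\label{split}
Let $A\ge e^e$, and let $P\in H^2(\R^2)$ and $U\in H^1(\R^2)$ satisfy
\[
\|P\|_{H^1}+\|U\|_2\le M,\qquad \|P\|_{H^2}+\|\nabla U\|_2\le A .
\]
Put $m=1+|P|$ and $V=m^4+m^2|U|^2+m|\nabla U|$. Then, for all $\varepsilon>0$ and
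$Z\in H^1(\R^2)$,
\[
\int_{\R^2}V|Z|^2\dd x\le\varepsilon\|\nabla Z\|_2^2+C\,A^2\ell(A)\,\|Z\|_2^2,
\]
where $C$ depends only on $M$ and $\varepsilon$.
\end{lemma}

\begin{proof}
For $\rho,N>0$ we have
$\int_{|k|\le N}(\rho^2+|k|^2)^{-1}\dd k=\pi\log(1+N^2/\rho^2)$. Fourier inversion and
the Cauchy--Schwarz inequality thus give
\begin{equation}\label{low}
\|J_Nh\|_\infty^2\le C\log\Big(1+\frac{N^2}{\rho^2}\Big)
\big(\rho^2\|h\|_2^2+\|\nabla h\|_2^2\big).
\end{equation}
In the same way, $\int_{|k|>N}|k|^{-4}\dd k=\pi N^{-2}$ gives
$\|h-J_Nh\|_\infty\le CN^{-1}\|h\|_{H^2}$. Taking $h=P$, $\rho=1$ and $N=A$ in these
two bounds, we obtain the Brezis--Gallouet inequality
\[
\|m\|_\infty^2\le C\log A .
\]
Next take $N=A\log A$, and write $U=U^\flat+U^\sharp$ with $U^\flat=J_NU$. Then
$\|U^\sharp\|_2\le A/N=1/\log A$. By \eqref{low} with $\rho=A$, and by Ladyzhenskaya's
inequality,
\[
\|U^\flat\|_\infty^2\le CA^2\log\log A,\qquad
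\|U^\sharp\|_4^2\le C\|U^\sharp\|_2\|\nabla U^\sharp\|_2\le\frac{CA}{\log A}.
\]
Therefore $V\le2V^\flat+2V^\sharp$, where $V^\flat=m^4+m^2|U^\flat|^2$ and
$V^\sharp=m^2|U^\sharp|^2+m|\nabla U|$ satisfy
\[
\|V^\flat\|_\infty\le CA^2\ell(A),\qquad \|V^\sharp\|_2\le CA\sqrt{\log A}.
\]
Using Ladyzhenskaya's inequality once more, we find
\[
\int_{\R^2}V|Z|^2\dd x\le CA^2\ell(A)\|Z\|_2^2+CA\sqrt{\log A}\,\|Z\|_2\|\nabla Z\|_2,
\]
and Young's inequality completes the proof.
\end{proof}

\begin{remark}
Without splitting $U$, Ladyzhenskaya's inequality would give the factor $\log^2A$ in
place of $\ell(A)$. That would not suffice, since
$\int^\infty\frac{\mathrm ds}{s\log^2s}$ converges, whereas
$\int^\infty\frac{\mathrm ds}{s\,\ell(s)}$ diverges.
\end{remark}

\subsection{The proof of uniqueness}
Let $(Q_1,u_1)$ and $(Q_2,u_2)$ be weak solutions with the same data, and fix $T>0$.
For any quantity $X$ built from a solution, we write $\delta X=X_1-X_2$. Set
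\[
P=(Q_1,Q_2),\qquad U=(u_1,u_2,\nabla Q_1,\nabla Q_2),\qquad
A(t)=e^e+\|P(t)\|_{H^2}+\|\nabla U(t)\|_2,
\]
and define $m$ and $V$ as in Lemma~\ref{split}. By the definition of a weak solution,
$A\in L^2(0,T)$, and $\|P\|_{H^1}+\|U\|_2\le M$ almost everywhere on $(0,T)$ for some
$M$. Below, $C$ depends only on $M$ and the material constants, and all estimates hold
for almost every $t\in(0,T)$.

Following \cite{LTX}, we introduce
\[
w=(1-\Delta)^{-1}\delta u,\qquad Z=(w,\nabla w,\delta Q),\qquad
\Phi=\frac12\|w\|_{H^1}^2+\frac{\lambda L}2\|\delta Q\|_2^2 .
\]
Then $\Div w=0$, $\Phi$ is comparable to $\|Z\|_2^2$, and $\|Z\|_{H^1}\le C$.

\subsubsection{Time regularity and the first inequality}
From \eqref{RT},
\[
|\cR_i|+|\cT_i|\le C(1+|P|^2)(|\nabla U|+|H_i|)+C|U|^2 .
\]
The embeddings $H^1\subset L^6\cap L^8$ and Ladyzhenskaya's inequality give
$\|H_i\|_2\le CA$, $\||P|^2\|_4\le C$ and $\||U|^2\|_2\le CA$. Since
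$L^2+L^{4/3}\subset H^{-1}$, we deduce that
\begin{equation}\label{dual}
\|\cR_i\|_{H^{-1}}+\|\cT_i\|_{H^{-1}}\le CA .
\end{equation}
Divergence-free test fields are dense among the divergence-free fields of $H^2(\R^2)$,
as one sees by removing low frequencies and approximating the stream function. So
\eqref{weak} yields
\[
\partial_t\delta Q=\delta\cR\in L^2(0,T;H^{-1}),\qquad
\partial_t\delta u=-\cP\Div\delta\cT\in L^2(0,T;H^{-2}),
\]
with zero initial values. Apply the Lions--Magenes lemma to $\delta Q$ and to
$(1-\Delta)^{-1/2}\delta u$, whose $L^2$ norm is $\|w\|_{H^1}$. We find that $\Phi$ is
absolutely continuous on $[0,T]$, that $\Phi(0)=0$, and that
\begin{equation}\label{derivative}
\Phi'=\la\delta\cT,\nabla w\ra+\lambda L\la\delta\cR,\delta Q\ra .
\end{equation}
By \eqref{dual} and $\|Z\|_{H^1}\le C$, this already gives
\begin{equation}\label{first}
\Phi'\le CA .
\end{equation}

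\subsubsection{The cancellation and the second inequality}
Let $S_i$ denote the field of linear maps $G\mapsto S(G,Q_i)$. Since $\nabla w$ is
traceless and $\delta H=L\Delta\delta Q-\delta F'$, identity \eqref{adjoint} gives
\[
-\delta\Sigma:\nabla w=S_1\nabla w:(L\Delta\delta Q-\delta F')+(\delta S)\nabla w:H_2 .
\]
Moreover $S_1\nabla u_1-S_2\nabla u_2=S_1\nabla\delta u+(\delta S)\nabla u_2$ and
$\la\nabla\delta u,\nabla w\ra=\|\nabla w\|_{H^1}^2$. Hence \eqref{derivative} becomes
\begin{equation}\label{identity}
\Phi'+\nu\|\nabla w\|_{H^1}^2+\lambda L^2\Gamma\|\nabla\delta Q\|_2^2
=\lambda L\,\cI_1+\lambda\,\cI_2+\cI_3,
\end{equation}
where
\begin{align*}
\cI_1&=\la S_1\nabla\delta u,\delta Q\ra+\la S_1\nabla w,\Delta\delta Q\ra,\\
\cI_2&=L\la(\delta S)\nabla u_2,\delta Q\ra+\la(\delta S)\nabla w,H_2\ra
       -\la\delta F',S_1\nabla w+L\Gamma\delta Q\ra,\\
\cI_3&=\la\delta(u\otimes u+\lambda L\nabla Q\odot\nabla Q),\nabla w\ra
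       -\lambda L\la\delta(u\cdot\nabla Q),\delta Q\ra .
\end{align*}

Only $\cI_1$ needs an integration by parts. Substitute
$\nabla\delta u=\nabla w-\partial_j\partial_j\nabla w$, and move one derivative
$\partial_j$ in each of the two terms that contain a Laplacian. This is legitimate
because, at almost every time, $Q_1$, $\delta Q$ and $\nabla w$ belong to the algebra
$H^2(\R^2)$. The top-order terms
$\pm\la S_1\partial_j\nabla w,\partial_j\delta Q\ra$ cancel, and we are left with
\[
\cI_1=\la S_1\nabla w,\delta Q\ra
+\la(\partial_jS_1)\partial_j\nabla w,\delta Q\ra
-\la(\partial_jS_1)\nabla w,\partial_j\delta Q\ra .
\]
Since $S$ has degree at most two in $Q$, $F'$ is cubic, and $\delta u=w-\Delta w$, we
have the pointwise bounds
\begin{gather*}
|S_1|\le Cm^2,\qquad|\nabla S_1|\le Cm|U|,\qquad|\delta S|\le Cm|Z|,\qquad
|\delta F'|\le Cm^2|Z|,\\
|\nabla u_2|+|H_2|\le C(|\nabla U|+m^3),\qquad
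|\delta u|+|\nabla\delta Q|\le C(|Z|+|\nabla Z|).
\end{gather*}
They give
\begin{align*}
|\cI_1|&\le C\int_{\R^2}\big(m^2|Z|^2+m|U||Z||\nabla Z|\big)\dd x,\\
|\cI_2|&\le C\int_{\R^2}\big(m|\nabla U|+m^4\big)|Z|^2\dd x,\\
|\cI_3|&\le C\int_{\R^2}|U|\big(|Z|+|\nabla Z|\big)|Z|\dd x .
\end{align*}
The two dissipation terms in \eqref{identity} add up to at least
$\kappa\|\nabla Z\|_2^2$, where $\kappa=\min\{\nu,\lambda L^2\Gamma\}$. By Young's
inequality and $m\ge1$,
\[
\Phi'+\frac\kappa2\|\nabla Z\|_2^2\le C\int_{\R^2}V|Z|^2\dd x .
\]
Lemma~\ref{split}, with $\varepsilon$ small, now yields
\begin{equation}\label{second}
\Phi'\le CA^2\ell(A)\,\Phi .
\end{equation}
Both inequalities in \eqref{plan} are thus proved.

\subsubsection{Conclusion}
Suppose that $\Phi$ does not vanish identically on $[0,T]$. Since $\Phi$ is continuous
and $\Phi(0)=0$, there are $0\le t_0<t_1\le T$ such that $\Phi(t_0)=0$ and
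$0<\Phi\le e^{-e}$ on $(t_0,t_1]$. Almost everywhere on this interval,
\[
\Phi'\le CA^2\,\Phi\,\ell(1/\Phi).
\]
Indeed, where $A\le1/\Phi$ this follows from \eqref{second}, because $\ell$ is
increasing. Where $A>1/\Phi$ it follows from \eqref{first}, because then
$A\le A^2\Phi$ and $\ell\ge1$. Dividing by $\Phi\,\ell(1/\Phi)$ and integrating, we
obtain, for $t_0<s<t_1$,
\[
\log\log\log\frac1{\Phi(s)}\le\log\log\log\frac1{\Phi(t_1)}+C\int_0^TA^2\dd t<\infty .
\]
The left-hand side tends to infinity as $s\downarrow t_0$, which is a contradiction.
Hence $\Phi\equiv0$, so that $\delta Q=0$ and $\delta u=(1-\Delta)w=0$ on $(0,T)$. As
$T$ is arbitrary, the two solutions coincide. Together with
Proposition~\ref{existence}, this proves Theorem~\ref{main}. \qed

\end{document}
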